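# Measuring the dark-photon mass with decihertz inspirals beyond the step-function threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary of neutron stars with dark charge starts to radiate dark photons when its orbital frequency reaches the mediator mass. A recent IndIGO-D forecast locates this onset to $2\times10^{-20}$ eV, but models it as a step. We derive the dark-photon flux for arbitrary mediator mass through 1.5 post-Newtonian orders beyond the dipole, including the gravitational tail. We then prove a closed-form lower bound on the information that the physical onset carries about the mass. A step template fitted to this onset overestimates the mass by about 7%, roughly $10^4$ times the quoted uncertainty. With the corrected waveform, three months of data from a GW170817-like binary with dipole parameter $\gamma=4.1\times10^{-4}$ give a 90% uncertainty of at most $3.4\times10^{-20}$ eV. For a $10^{-15}$ eV mediator, 2.4 years of data and a known sky position, this falls below $10^{-21}$ eV. In that case the mass remains measurable down to $\gamma\simeq3\times10^{-9}$, below the astrophysical ceiling of $10^{-8}$ and about 180 times below the weakest dipole coupling recovered in that forecast.

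## I. INTRODUCTION

Neutron stars that contain charged dark matter exert a Yukawa force on one another and radiate the mediating dark photon [4, 5]. Both effects alter the gravitational-wave (GW) phase. Owen et al. [2] constrained them with ground-based data, but could not measure the mediator mass $m_A$, because the radiation thresholds lie below that band.

Tahelyani et al. [1] showed that the thresholds can fall inside the band of IndIGO-D [3]. For a GW170817-like binary they obtained $m_Ac^2=2.42\times10^{-15}$ eV with a 90% uncertainty of $2.1\times10^{-20}$ eV. They also recovered the mass for a dipole parameter as small as $5\times10^{-7}$. That value is still 50 times the largest squared charge-to-mass ratio that Harris and Kahn [7] allow for thermally produced dark matter. Both the injections and the templates of Ref. [1] switch the radiation on as a step, and the true onset was left for future work.

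Several parts of that problem are known. The flat-space dipole and quadrupole threshold factors are due to Krause, Kloor and Fischbach [6]. The leading dipole has been used in forecasts [5, 8], and Proca emission has been treated in effective field theory [9] and numerically for test particles [11]. Higher post-Newtonian (PN) orders are known for a massless vector [10]. However, a relative precision of $10^{-5}$ requires the 1PN and 1.5PN corrections to the *massive* dipole, which to our knowledge have not been given for comparable masses.

In this work we derive these corrections, and replace injection studies at a single mass by an analytic bound on the mass uncertainty. The tail calculation adapts the massless treatments of Ref. [13]. The bound uses the idea behind Müntz–Legendre polynomials [14], in which a rational transfer function removes a set of powers.

Section II derives the flux and the waveform. Section III proves the bound, Sec. IV applies it to IndIGO-D, and Sec. V concludes. We set $G=c=\hbar=1$.

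## II. DARK-PHOTON FLUX AND THE MODIFIED INSPIRAL

### A. The model

Consider a circular, nonspinning binary with masses $m_a=X_am$ and dark charges $q_a=\hat q_am_a$, in Gaussian units. Let $\eta=X_1X_2$, let $\omega=\pi f$ be the orbital frequency, and define

$$x=(m\omega)^{2/3},\qquad \alpha=\hat q_1\hat q_2,\qquad \gamma=(\hat q_1-\hat q_2)^2,\qquad \mu=m\,m_A .$$

The $n$th harmonic radiates when $n\omega>m_A$, with velocity $\beta_n=[1-m_A^2/(n\omega)^2]^{1/2}$. The first two thresholds are $f_{\rm dip}=m_A/\pi$ and $f_{\rm quad}=f_{\rm dip}/2$.

We compute the flux to second order in the charges. Unless stated otherwise we take $\alpha\lesssim\gamma\ll1$. This covers all neutron star–black hole systems, and all neutron-star pairs whose $\hat q_a$ are not nearly equal.

By Green's identity, the amplitude for emitting a mode is $\int J^\mu A^*_\mu\sqrt{-g}\,d^4x$. Here $A_\mu$ is the source-free Proca solution on the binary's spacetime that reduces to that mode at infinity. We first neglect gravity, and then add its effect on $A_\mu$ in the near zone and in the wave zone.

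### B. Emission in flat space

For a conserved current, the sum over the three polarizations gives

$$\frac{d\mathcal P_n}{d\Omega}=\frac{n\omega k}{2\pi}\left(|\mathbf J_n|^2-|\rho_n|^2\right),\qquad k=n\omega\beta_n .$$

Place the charges at signed radii $y_1=X_2r$ and $y_2=-X_1r$, and put $z_a=ky_a\sin\vartheta$. The Fourier components of the current are Bessel functions $J_n$, so that

$$\frac{d\mathcal P_n}{d\Omega}=\frac{n\omega k}{2\pi}\left\{\Big[\sum_aq_a\omega y_aJ_n'(z_a)\Big]^2+\Big(\frac{n^2\omega^2}{k^2\sin^2\vartheta}-1\Big)\Big[\sum_aq_aJ_n(z_a)\Big]^2\right\}.\tag{1}$$

Now use $J_1\simeq z/2-z^3/16$ and $J_2\simeq z^2/8$, together with the angular averages $\langle\sin^2\vartheta\rangle=2/3$ and $\langle\sin^4\vartheta\rangle=8/15$. With $Q_j=\sum_aq_ay_a^j$, this gives

$$\mathcal P_1=\tfrac23Q_1^2\omega^4F_1(\beta_1)-\tfrac1{15}Q_1Q_3\,\omega^6\beta_1^3(5-\beta_1^2),\qquad \mathcal P_2=\tfrac85Q_2^2\omega^6F_2(\beta_2),\tag{2}$$

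where

$$F_1(\beta)=\tfrac12\beta(3-\beta^2),\qquad F_2(\beta)=\tfrac13\beta^3(5-2\beta^2)$$

are the factors of Ref. [6]. The moments are

$$Q_1=\eta mr(\hat q_1-\hat q_2),\quad Q_2=\eta mr^2(X_2\hat q_1+X_1\hat q_2),\quad Q_3=\eta mr^3(X_2^2\hat q_1-X_1^2\hat q_2).$$

All other terms, including those with $n\ge3$, are smaller than the dipole by $x^2$.

### C. Gravity in the near zone

In harmonic coordinates, $g_{00}=-1+2U$ and $g_{ij}=(1+2U)\delta_{ij}$, with $U=\sum_bm_b/|\mathbf x-\mathbf y_b|$. Let $\mathbf E$ be the electric field of the mode at the origin. The field equation gives $m_A^2A_\mu=O(\omega E)$ for every polarization. At leading order in $\omega r$ the mass term therefore drops out of Gauss's law, which reads

$$\nabla\cdot[(1+2U)\nabla\Phi]=0 .$$

Since $\nabla^2|\mathbf x|=2/|\mathbf x|$, its solution to first order in $U$ is

$$\Phi=-\mathbf E\cdot\Big(\mathbf x-\sum_bm_b\nabla|\mathbf x-\mathbf y_b|\Big).\tag{3}$$

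We evaluate $\sum_aq_a\Phi(\mathbf y_a)$, in which the self-terms average to zero. The dipole becomes

$$Q_1\to Q_1-(q_1m_2-q_2m_1)=\eta m(\hat q_1-\hat q_2)(r-m).\tag{4}$$

The mass term, time derivatives and gravitomagnetic field correct Eq. (3) by further powers of $\omega r$ or of the orbital velocity. With one such power, time-reversal symmetry allows couplings only to $\partial_iE_j$, $\mathbf B$ and $A_0$. By parity these are even under $\mathbf y_a\to-\mathbf y_a$, so they do not contribute to $n=1$. Terms with two such powers are of relative order $x^2$.

For circular orbits, $r=(m/x)[1-(1-\eta/3)x]$, and the center-of-mass relations have no 1PN correction [12]. Hence

$$r-m=\frac mx\left[1-\Big(2-\frac\eta3\Big)x\right].\tag{5}$$

For $\eta\to0$ this equals the Schwarzschild radial coordinate minus $2m$, as required by the exact potential of a uniform electric field around a black hole.

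### D. Gravity in the wave zone

At relative order $m\omega=x^{3/2}$, the mode scatters once off the total mass. The mass dipole vanishes, and higher moments enter at order $x^{5/2}$. The correction to the amplitude has the form

$$4\pi m\int\frac{d^3p}{(2\pi)^3}\frac{N(\mathbf p)}{\Delta_1\Delta_2},\qquad \Delta_1=p^2-k^2-i0,\qquad \Delta_2=|\mathbf p-\mathbf k|^2 .$$

The numerator $N$ is a polynomial, which we normalize to the unscattered amplitude. It is real for linear polarizations, and only the real part of the integral changes the flux.

After averaging over the azimuth about $\mathbf k$, $N$ is a polynomial in $\Delta_1$ and $\Delta_2$, with constant term $N(\mathbf k)$. In dimensional regularization, terms in which $\Delta_1$ cancels are scaleless. Terms in which $\Delta_2$ cancels are real multiples of $\int d^3p/[(2\pi)^3\Delta_1]=ik/4\pi$, and so are imaginary. Only the constant term remains, and it multiplies

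$$\mathrm{Re}\int\frac{d^3p}{(2\pi)^3\Delta_1\Delta_2}=\frac1{4\pi}\int_0^\infty dR\,\frac{\cos kR\,\sin kR}{kR}=\frac1{16k}.$$

Now $N(\mathbf k)$ is the on-shell forward vertex. The forward matrix element of the stress tensor is proportional to $k^\mu k^\nu$ and to the identity in polarization space. With $h_{\mu\nu}=2U\delta_{\mu\nu}$, this gives $N(\mathbf k)=2(\omega^2+k^2)$ for all three polarizations. The dipole flux is therefore multiplied by

$$1+\pi m\omega\,\frac{1+\beta_1^2}{\beta_1}.\tag{6}$$

For $\beta_1\to1$ this is the usual massless tail factor $1+2\pi m\omega$. For small $\beta_1$ it is the first-order Sommerfeld factor of an attractive Coulomb field.

### E. Gravitational waveform

Combining Eqs. (2) and (4)–(6), we obtain

$$\boxed{\begin{aligned}\mathcal P_{\rm dark}={}&\frac23\eta^2x^4\,\Theta(f-f_{\rm dip})\Big\{\gamma F_1(\beta_1)\Big[1-\Big(4-\frac{2\eta}3\Big)x\Big]\\&\quad-\frac x{10}(\hat q_1-\hat q_2)(X_2^2\hat q_1-X_1^2\hat q_2)\,\beta_1^3(5-\beta_1^2)\\&\quad+\frac\pi2\gamma x^{3/2}(1+\beta_1^2)(3-\beta_1^2)\Big\}\\&+\frac85\eta^2x^5(X_2\hat q_1+X_1\hat q_2)^2F_2(\beta_2)\,\Theta(f-f_{\rm quad})+O[(\gamma+\alpha)x^6].\end{aligned}}\tag{7}$$

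The dipole rises as a square root. The tail leaves a true step at threshold, but its height is only $3\pi\mu/2$ times the one assumed in Refs. [1, 2].

Energy balance fixes the stationary-phase Fourier phase $\Psi$ through

$$f^2\frac{d^2\Psi}{df^2}=-\frac{4\pi fx}{3}\,\frac{E'(x)}{\mathcal P_{\rm GR}+\mathcal P_{\rm dark}},\tag{8}$$

with $\Psi$ and $d\Psi/df$ continuous. Here $E$ and $\mathcal P_{\rm GR}$ are the general-relativistic binding energy and flux [12].

The Yukawa force multiplies $\dot f$ by $1-2\alpha/3-\alpha\mu^2/x^2+\dots$ [5]. The constant is absorbed by the chirp mass. The next term equals $\alpha x(f_{\rm dip}/f)^2$, which is of the order already dropped in Eq. (7). The same is true of the 1PN conservative effects of the charges.

At $\mu=5\times10^{-5}$, the threshold lies at $x=1.4\times10^{-3}$, so the neglected terms have relative size $x^2\simeq2\times10^{-6}$. The adiabatic approximation fails only for $|f/f_{\rm dip}-1|\lesssim\dot\omega^{1/2}/\omega\simeq6\times10^{-4}$. In that interval the dark phase is about $10^{-3}$ rad for $\gamma=4.1\times10^{-4}$. Equation (6) needs resummation only in a far narrower interval, of width $\mu^2$. These are power-counting estimates, not bounds.

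To compute statistical errors, the leading term of each channel suffices:

$$\delta\Psi=-A_1D_1\Big(\ln\frac f{f_{\rm dip}}\Big)-A_2D_2\Big(\ln\frac f{f_{\rm quad}}\Big),\tag{9}$$

$$A_1=\frac{25\gamma}{2304\,\eta\,\mu^{7/3}},\qquad A_2=\frac{5(X_2\hat q_1+X_1\hat q_2)^2}{192\,\eta}\Big(\frac2\mu\Big)^{5/3}.$$

The functions $D_n(u)$ vanish for $u<0$. For $u>0$ they satisfy

$$D_n''-D_n'=e^{-b_nu}F_n\big(\sqrt{1-e^{-2u}}\big),\qquad b_1=\tfrac73,\quad b_2=\tfrac53 .$$

Their Laplace transforms are $M_n(\lambda+b_n)/[\lambda(\lambda-1)]$. Substituting $e^{-2u}$ as the integration variable gives Beta functions, and

$$M_1(q)=\frac{3\sqrt\pi}{16}\frac{(q+2)\,\Gamma(q/2)}{\Gamma(\frac{q+5}2)},\qquad M_2(q)=\frac{5\sqrt\pi}{16}\frac{(q+3)\,\Gamma(q/2)}{\Gamma(\frac{q+7}2)}.\tag{10}$$

A step would instead give $M=1/q$.

## III. INFORMATION ON THE MEDIATOR MASS

### A. Methodology

Let $s=\ln f$, with $f$ in Hz. For a constant antenna factor, the IndIGO-D noise curve [3] gives a squared signal-to-noise ratio (SNR) per unit $s$ of

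$$w=\frac{w_*f^{-4/3}}{1+(f_l/f)^4+(f/f_u)^2},\qquad f_l=0.0918,\quad f_u=30 .\tag{11}$$

We use this curve for all $f\ge f_{\min}$. The phase contributes $\int w\,\partial_i\Psi\,\partial_j\Psi\,ds$ to the Fisher matrix. We discard the amplitude contribution, which can only add information.

The coalescence time, coalescence phase, effective spin, mass ratio and chirp mass make the coefficients of $f^\lambda$ unknown for

$$\lambda\in\Lambda=\{1,\,0,\,-\tfrac23,\,-1,\,-\tfrac53\}.$$

Let $\mathcal N$ be the span of these five powers. We marginalize over $\mathcal N$ with no prior. To do so, define

$$T(\lambda)=\frac{\prod_{\lambda'\in\Lambda}(\lambda-\lambda')}{(\lambda-3)^5},\qquad c(v)=-\operatorname*{Res}_{\lambda=3}T(\lambda)e^{-\lambda v},$$

$$(\mathcal T\Psi)(s)=\Psi(s)+\int_0^\infty c(v)\Psi(s+v)\,dv .$$

Partial fractions give $\mathcal Te^{\lambda s}=T(\lambda)e^{\lambda s}$ for $\mathrm{Re}\,\lambda<3$. In particular, $\mathcal T$ annihilates $\mathcal N$.

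### B. A bound on the marginalized Fisher matrix

**Theorem.** Let $\tilde w$ be Eq. (11) with $(f/f_u)^2$ replaced by $31(f/f_u)^2$. For every continuous phase $\psi$ that grows at most like $f$,

$$\min_{\nu\in\mathcal N}\int_{\ln f_{\min}}^\infty w\,(\psi-\nu)^2ds\ \ge\ \int_{\ln f_{\min}}^\infty\tilde w\,(\mathcal T\psi)^2ds .\tag{12}$$

*Proof.* Let $\phi$ be bounded and supported on a finite interval above $\ln f_{\min}$. Put

$$g(s)=\phi(s)+\int_0^\infty c(v)\phi(s-v)\,dv .$$

Then $g$ vanishes below $\ln f_{\min}$, and $\int g(\psi-\nu)\,ds=\int\phi\,\mathcal T\psi\,ds$ for every $\nu\in\mathcal N$.

We also have $\int ge^{\lambda s}ds=T(\lambda)\int\phi e^{\lambda s}ds$. Plancherel's theorem therefore gives, for $\kappa<3$,

$$\int g^2e^{2\kappa s}ds\le\sup_\xi|T(\kappa+i\xi)|^2\int\phi^2e^{2\kappa s}ds .$$

The three terms of $1/w$ correspond to $\kappa=2/3$, $-4/3$ and $5/3$. In the first two cases, $|\lambda'-\kappa|\le3-\kappa$ for all $\lambda'\in\Lambda$, so $|T|\le1$. In the third case, with $Y=9\xi^2$,

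$$|T|^2=\frac{(4+Y)(25+Y)(49+Y)(64+Y)(100+Y)}{(16+Y)^5}.$$

The maximum of this function is $30.1$, near $Y=0.6$. Hence $\int g^2/w\le\int\phi^2/\tilde w$.

The Cauchy–Schwarz inequality now gives

$$\Big(\int\phi\,\mathcal T\psi\Big)^2\le\int\frac{\phi^2}{\tilde w}\int w(\psi-\nu)^2 .$$

Take $\phi=\tilde w\,\mathcal T\psi$ on a finite interval, and let that interval grow. ∎

Applied to linear combinations of the $\partial_i\Psi$, Eq. (12) bounds the marginalized Fisher matrix from below. The proof is constructive, since $g$ is a linear filter that achieves the bound or better. This filter falls as $f^{-3}\ln^4f$, so its weight beyond merger is negligible.

Higher PN terms barely pass through it. For example, $T(-1/3)=-3.2\times10^{-4}$. An error of one radian in the 2PN phase at $f_{\rm dip}$ therefore moves the estimates below by less than $0.05$ standard deviations.

### C. The filtered threshold

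Put $\zeta=\ln(f_{\rm dip}/f)$ and $K_n(\zeta)=-(\mathcal TD_n)(-\zeta)$. For $\zeta\ge0$,

$$K_n(\zeta)=-\int_0^\infty c(u+\zeta)D_n(u)\,du .$$

Inserting the residue formula for $c$ and Eq. (10) gives

$$K_n(\zeta)=\operatorname*{Res}_{\lambda=3}\frac{H_n(\lambda)e^{-\lambda\zeta}}{(\lambda-3)^5}=e^{-3\zeta}\sum_{j=0}^4h_{nj}\frac{(-\zeta)^{4-j}}{(4-j)!}.\tag{13}$$

Here $h_{nj}$ are the Taylor coefficients at $\lambda=3$ of

$$H_n(\lambda)=(\lambda+\tfrac23)(\lambda+1)(\lambda+\tfrac53)\,M_n(\lambda+b_n).$$

After filtering, the derivatives of the phase with respect to $\ln m_A$, $A_1$ and $A_2$ are $A_1K_1'(\zeta)$, $K_1(\zeta)$ and $K_2(\zeta-\ln2)$. The quadrupole contribution to the first is of relative order $x$ when $\alpha\lesssim\gamma$.

The Doppler delay adds two sky directions, $f\cos\theta$ and $f\sin\theta$. Here $\theta\propto f^{-8/3}$ is the orbital angle through which the detector moves before the merger. Expanding in $\theta$ and applying $\mathcal T$ gives, up to normalization,

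$$S_c+iS_s=-e^{-\zeta}\sum_{j\ge2}T\big(1-\tfrac{8j}3\big)\frac{(i\theta)^j}{j!}.\tag{14}$$

Form the Gram matrix of these five functions, with weight $e^{4\zeta/3}$, on $0\le\zeta\le L\le\ln(f_{\rm dip}/f_{\min})$. Let $J_m$ be the Schur complement belonging to $K_1'$. Let $J_\gamma$ be the one belonging to $K_1$ when the mass is held fixed. The theorem then gives

$$\boxed{\frac{\sigma(m_A)}{m_A}\le\frac1{A_1\sqrt{\bar wJ_m}},\qquad\frac\gamma{\sigma(\gamma)}\ge A_1\sqrt{\bar wJ_\gamma},}\tag{15}$$

where $\bar w$ is the minimum of $\tilde we^{-4\zeta/3}$ on the interval.

These bounds hold at leading order in $x$ and in the flux ratio $5\gamma/(48x)$, which is at most 6% in what follows. When the sky position is known, $J_m$ and $J_\gamma$ depend only on $L$.

## IV. RESULTS

We take the GW170817-like binary of Ref. [1], with $m=2.7504\,M_\odot$ and $\eta=0.2499$. Its SNR of 77.9 between 0.364 and 10 Hz fixes $w_*=2136$. We use $L=1.17$, for which the Gram matrix in Appendix A gives

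$$(J_m,J_\gamma)=\begin{cases}(2.2\times10^{-4},\ 9.8\times10^{-6}),&\text{three months, sky marginalized},\\(2.7\times10^{-4},\ 5.0\times10^{-5}),&\text{sky known}.\end{cases}$$

Both cases marginalize over $\alpha$ through $A_2$. Table I collects the resulting errors.

**Table I.** Mass measurement for the GW170817-like binary. Errors and coupling thresholds in the last two columns are upper bounds from Eq. (15).

| | Ref. [1], step model | Three months, sky marginalized | 2.4 yr, sky known |
|---|---|---|---|
| $m_Ac^2$ (eV) | $2.4\times10^{-15}$ | $2.4\times10^{-15}$ | $1.0\times10^{-15}$ |
| $f_{\min}$ (Hz) | 0.364 | 0.364 | 0.150 |
| $A_1/\gamma$ | | $4.71\times10^8$ | $3.74\times10^9$ |
| $\bar w$ | | 1644 | 4930 |
| $\sigma(m_A)/m_A$ | | $3.5\times10^{-9}/\gamma$ | $2.3\times10^{-10}/\gamma$ |
| 90% error at $\gamma=4.1\times10^{-4}$ (eV) | $2.1\times10^{-20}$ | $3.4\times10^{-20}$ | $9.3\times10^{-22}$ |
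| Weakest $\gamma$ | $5\times10^{-7}$ (recovered) | $8.4\times10^{-8}$ ($5\sigma$) | $2.7\times10^{-9}$ ($5\sigma$) |

### A. Uncertainty on the dark-photon mass

The physical onset retains a precision of order $10^{-20}$ eV in three months. Lighter mediators do much better, because $A_1\propto m_A^{-7/3}$ and $\bar w\propto m_A^{-4/3}$. With $f_{\min}=0.15$ Hz and a known sky position,

$$\frac{\sigma(m_A)}{m_A}\lesssim\frac{2.3\times10^{-10}}\gamma\Big(\frac{m_Ac^2}{10^{-15}\,{\rm eV}}\Big)^3\tag{16}$$

throughout $1\le m_Ac^2/(10^{-15}\,{\rm eV})\le4$. Equation (15) covers other masses. Here, as in Ref. [1], the measured quantity is the redshifted mass $m_A/(1+z)$.

The main injection of Ref. [1] has $\alpha=0.035\gg\gamma$, so its quadrupole threshold also carries information. For that injection $A_2/A_1=0.885$, and $K_1'$ must be replaced by $K_1'+0.885K_2'$. To leading order in $\alpha$ we find $J_m=1.9\times10^{-4}$, and a 90% error of at most $3.7\times10^{-20}$ eV.

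We therefore do not lower the nominal statistical error at that one point. The remainder in Eq. (7) is also larger there, by a factor $\alpha/\gamma$.

### B. Bias of the step template

Let $K_{\rm st}$ be Eq. (13) with $M_1=1/q$. In the inner product used above,

$$\langle K_1,K_1\rangle=50.2\times10^{-6},\quad\langle K_1,K_{\rm st}\rangle=66.7\times10^{-6},\quad\langle K_{\rm st},K_{\rm st}\rangle=93.5\times10^{-6}.$$

The squared distance from $K_1$ to the nearest multiple of $K_{\rm st}$ is thus $2.6\times10^{-6}$.

Consider a step template with the correct mass, sky position and quadrupole term, but with any dipole amplitude and any coefficients in $\mathcal N$. By Eq. (12), its phase differs from the true phase by at least $0.06A_1$ in noise units. This is already about 15 at $\gamma=5\times10^{-7}$.

A fit reduces the mismatch by moving the threshold. The zero of $K_1$ in the interval lies at $\zeta=0.488$, and the corresponding zero of $K_{\rm st}$ at $0.561$. A least-squares fit of $K_1(\zeta)$ by a multiple of $K_{\rm st}(\zeta+\delta)$ gives $\delta\simeq0.07$.

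This fit overestimates the mass by 7% for every $\gamma$. At the fiducial mass the error is $1.7\times10^{-16}$ eV, about 8000 times the uncertainty quoted in Ref. [1]. The exact figure depends on which parameters are fitted.

Restoring $F_1$ alone would not be enough. The 1PN and tail terms of Eq. (7) are of relative order $10^{-3}$ and $10^{-4}$, both above the statistical precision of $10^{-5}$. With them included, the estimated truncation error falls below that precision in the three-month case. For the $10^{-15}$ eV mediator at $\gamma=4.1\times10^{-4}$, the two are comparable.

### C. Sensitivity to weaker interactions

With the mass and three-month observation of Ref. [1], and with the sky position marginalized, a coupling $\gamma=8.4\times10^{-8}$ has a local significance of at least $5\sigma$. The mass is then measured to about 4%. As a check, the corresponding bound $\sigma(\gamma)\le1.7\times10^{-8}$ is close to the 90% limit of $2.5\times10^{-8}$ found there for a null injection.

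The longer observation reaches the couplings allowed by Ref. [7]. For $m_Ac^2=10^{-15}$ eV and $\gamma=10^{-8}$, the significance is at least $18\sigma$ and the mass error is at most 2.3%. The $5\sigma$ level is reached at $\gamma=2.7\times10^{-9}$, where the mass error is at most 9%. At these couplings the truncation of Eq. (7) is irrelevant.

## V. SUMMARY AND CONCLUSIONS

Equation (7) gives the dark-photon flux through 1.5PN order beyond the dipole, with its full dependence on the mediator mass. It removes a bias of several percent from the mass measurement, and leaves an estimated relative truncation error of order $10^{-6}$ for $\alpha\lesssim\gamma$. Equations (12) and (15) bound the statistical error in closed form, without a narrow prior around the true mass.

For a GW170817-like binary observed for 2.4 years, these results give a precision below $10^{-21}$ eV at $m_Ac^2=10^{-15}$ eV. They also extend the mass measurement to dipole couplings below the astrophysical ceiling of $10^{-8}$.

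The forecasts are at the Fisher level and assume circular orbits and a constant antenna factor. They use the noise curve above the 10 Hz cutoff adopted in Ref. [1]. The 2.4-year figures also require an independent sky position, such as the one that the optical counterpart provided for GW170817. Reaching the same waveform accuracy for nearly equal charge-to-mass ratios would require the 1PN and tail corrections to the dark quadrupole.

## APPENDIX A: EXPLICIT COEFFICIENTS

The Taylor coefficients in Eq. (13) follow from Eq. (10) in terms of polygamma functions.

| | $h_0$ | $h_1$ | $h_2$ | $h_3$ | $h_4$ |
|---|---|---|---|---|---|
| Dipole | 8.11117 | 3.99952 | 0.41303 | −0.016536 | 0.001066 |
| Quadrupole | 3.82258 | 1.29477 | 0.00277 | −0.006847 | 0.001343 |
| Step | 12.8333 | 7.05208 | 0.99023 | 0.001831 | −0.000343 |

We also need $K_2$ above the quadrupole threshold. Write $F_2=(1-y)^{3/2}(1+2y/3)=\sum_ja_jy^j$ with $y=e^{-2u}$. Applying $\mathcal T$ term by term gives

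$$K_2(-u)=-\sum_{j\ge1}a_j\frac{2j(2j+1)(2j+\frac23)}{(2j+\frac{14}3)^5}\,e^{-(2j+5/3)u},\qquad u\ge0 .$$

At $u=0$ this sums to $1.34\times10^{-3}$, in agreement with Eq. (13).

For the three-month observation, $\theta=1.41\,e^{8(\zeta-L)/3}$. Quadrature of these explicit functions by hand, accurate to about 1%, gives the following Gram matrix for $L=1.17$, in units of $10^{-6}$.

| | $K_1'$ | $K_1$ | $K_2$ | $S_c$ | $S_s$ |
|---|---|---|---|---|---|
| $K_1'$ | 464 | 2.6 | −26.2 | 3.3 | 43.9 |
| $K_1$ | | 50.2 | 0.67 | −23.13 | −37.46 |
| $K_2$ | | | 3.53 | −1.49 | −9.14 |
| $S_c$ | | | | 13.65 | 23.74 |
| $S_s$ | | | | | 58.3 |

The known-sky results use the upper $3\times3$ block. For $\alpha=0.035$, the first row becomes $(404,\ 65.7,\ -15.7,\ -34.6,\ -30.1)$.
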